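\documentstyle[aps,prl]{revtex}

\begin{document}

\title{Nonperturbative bounds on interlayer tunneling in bi-layer
quantum Hall ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zero-bias tunneling peak of a quantum Hall bi-layer is usually
calculated to second order in the tunneling amplitude, with merons
represented by a random phase of correlation time $\tau$. We treat a
classical damped version of this model to all orders. We prove that for
any finite $\tau$ there is neither a Josephson step nor a Shapiro step,
however large the sample. For overdamped dynamics without thermal noise
we prove that the second order peak height bounds the exact differential
conductance, up to a constant and a logarithmic factor independent of
$\tau$. This bound holds for arbitrarily slow merons, where perturbation
theory fails. At strong tunneling the peak height becomes linear in the
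tunneling amplitude.
\end{abstract}

Two closely spaced electron layers at total filling factor $\nu=1$ form
an easy-plane pseudospin ferromagnet, whose order parameter is the
interlayer phase $\varphi$.\cite{ferro} Tunneling couples to $\varphi$ as
it does to the phase across a superconducting junction, and a Josephson
effect was predicted on that basis.\cite{wenzee} Experiments find a tall
zero-bias conductance peak,\cite{spielman} and a maximal current that
scales with the sample area.\cite{tiemann} The zero-bias resistance
becomes very small at low temperature, but it remains finite.\cite{nandi}

Stern, Girvin, MacDonald and Ma\cite{sgmm} traced the finite peak to the
motion of disorder-induced merons, which they described by a random phase
with correlation length $\xi$ and correlation time $\tau$. They took the
absence of a supercurrent from experiment, applied the golden rule, and
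found a peak of height proportional to $\lambda^2\xi^2\tau/\rho_s$. Here
$\lambda$ is the tunneling amplitude and $\rho_s$ the pseudospin
stiffness. Balents and Radzihovsky\cite{br} and Fogler and
Wilczek\cite{fw} developed related theories, and argued that the
expansion in $\lambda$ breaks down at low bias. Hyart and
Rosenow\cite{hr} found that it nevertheless fits data over a wide range
of $\lambda$, and left its justification as an open question. Beyond
perturbation theory, scaling arguments and simulations for {\em static}
merons give a critical current of order $\lambda^2\xi^2/\rho_s$ per unit
area, up to logarithms.\cite{fw,vk,ecl} Mobile vortices and
quasiparticles have been treated by simulations and approximate
methods.\cite{mobile} We know of no earlier result that controls the
height of the peak for dynamical merons at all orders.

In this Letter we obtain such control, for the steady state of an
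arbitrarily large sample. We show that meron dynamics eliminates the
Josephson effect at every tunneling strength, so that its absence need
not be assumed. Our main result is that the golden rule peak height is,
up to logarithms, an upper bound at every voltage, no matter how long
$\tau$ is. We then exhibit regimes in which our bounds are attained.
Finally, we extend the absence of a Josephson effect to a continuum model
with a propagating Goldstone mode.

We use the dissipative lattice model of Ref.~\onlinecite{ecl}, with a
meron phase that depends on time. The sample, of size $L^2$, is divided
into domains of side $a$. These form a periodic $N\times N$ lattice with
sites $x$. With $\hbar=1$,
\begin{equation}
\eta\dot\varphi_x=\rho_s\nabla^2\varphi_x
-g\sin(\varphi_x+\alpha_x)+J+\zeta_x(t),\qquad \varphi_x(0)=0 .
\label{model}
\end{equation}
Here $\nabla$ is the lattice difference, $g=2\lambda a^2$, and
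$\lambda=\Delta_{\rm SAS}/8\pi\ell^2$, with $\ell$ the magnetic length.
The coefficient $\eta$ is an Ohmic background conductance and $J$ is the
bias current per domain. The term $\zeta$ has zero long-time mean and is
independent of the merons. It may contain an $ac$ drive and thermal
noise.

The meron phase $\alpha_x$ is drawn uniformly from $[0,2\pi)$ at $t=0$.
It is redrawn whenever a Poisson clock of rate $1/\tau$ rings at $x$. All
clocks and draws are independent. The correlator of $e^{i\alpha}$ thus
decays as $e^{-|t|/\tau}$, and it has the same spatial integral as that
of Refs.~\onlinecite{sgmm,hr} if $a^2=2\pi\xi^2$. On this lattice an
in-plane field $B_\parallel$ only shifts the $\alpha_x$ and drops out.

Let angular brackets denote an average over sites, merons and noise. The
$dc$ voltage $v=eV$ is the long-time value of $\langle\varphi\rangle/t$.
The tunneling current per domain, $j=J-\eta v$, is the time average of
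$g\langle\sin(\varphi+\alpha)\rangle$, and $I=eN^2j$. By $dj/dv$ we mean
the difference quotient between any two bias points. All our inequalities
are derived at finite $t$, with corrections that vanish as
$t\rightarrow\infty$. They therefore hold along any sequence of times on
which the averages converge. We write $C$ and $c$ for positive numerical
constants, which may change from line to line.

To second order in $g$, and for $\zeta=0$, Eq.~(\ref{model}) gives
\begin{equation}
j_2(v)=\frac{g^2}{2\eta}\int_0^\infty ds\;p_{\rho_ss/\eta}(0)\,
e^{-s/\tau}\sin vs\;\approx\;\frac{g^2}{8\pi\rho_s}\arctan v\tau ,
\label{golden}
\end{equation}
where $p_s(x)$ is the kernel of $e^{s\nabla^2}$. The last form applies to
a large sample with $1/\tau,|v|\ll\rho_s/\eta$. Its zero-bias conductance
is $G_0=e^2\lambda^2\xi^2L^2\tau/\hbar^2\rho_s$. Apart from a factor of
two and the Debye-Waller factor, this is the peak height of
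Ref.~\onlinecite{sgmm}. The first order change of $\varphi$ during a time
$\tau$ has a mean square of order $g^2\tau/\rho_s\eta$, which is also the
ratio of the peak to the background. A peak that stands well above the
background is thus outside the reach of the expansion.

We prove two statements about the exact characteristic. First, for all
values of the parameters,
\begin{equation}
\frac{dj}{dv}\le g\tau .
\label{linear}
\end{equation}
Second, suppose that $\zeta$ is uniform in space (any $ac$ drive, but no
thermal noise), that $\tau\ge\eta/\rho_s$, and that the sample exceeds
the Imry-Ma length, $N\ge\rho_s/g$. Then
\begin{equation}
\frac{dj}{dv}\le C\,\frac{g^2\tau}{\rho_s}
\ln^7\!\left(2+\frac{\rho_s}{g}\right),\qquad
|j|\le C\,\frac{g^2}{\rho_s}\ln^5\!\left(2+\frac{\rho_s}{g}\right).
\label{main}
\end{equation}
{\em Thus $dI/dV$ can exceed the golden rule value $G_0$ only by a
logarithmic factor, which does not depend on $V$, $\tau$, $\eta$ or $L$.}
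Temperature may still enter Eq.~(\ref{main}) through $\tau$, as it does
in the fits of Ref.~\onlinecite{hr}.

Both proofs use the freedom to rotate a meron phase at the moment it is
drawn.\cite{credit} Fix the clocks and divide the draws into finite
groups. Given the phase differences inside all the groups, the overall
phases of the groups are independent and uniform. We may therefore rotate
each group by an angle that depends on the clocks and on these
differences, even at later times, without changing the distribution of
$\alpha$. Let $\beta_x(t)$ be such an angle, assigned to the draw that
occupies $x$ at time $t$. Now change $J$ to $J+\delta$ and $\alpha$ to
$\alpha-\delta\,\beta$, and differentiate at $\delta=0$. The derivative
$y=\partial\varphi/\partial\delta$ obeys
\begin{equation}
\eta\dot y-\rho_s\nabla^2y+U\,(y-\beta)=1,\qquad
U=g\cos(\varphi+\alpha),\qquad
\frac{\partial\langle\varphi\rangle}{\partial J}=\langle y\rangle ,
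\label{response}
\end{equation}
with $y(0)=0$. Our choices of $\beta$ are bounded on finite time
intervals, so the derivative commutes with the average. Suppose that we
can find $\beta$ and a function $Y$, with $Y(0)=0$, such that
\begin{equation}
\eta\dot Y-\rho_s\nabla^2Y+U\,(Y-\beta)\le\gamma
\label{sub}
\end{equation}
for a constant $\gamma>0$. Use the angles $\beta/\gamma$ in
Eq.~(\ref{response}). The maximum principle, which holds for either sign
of $U$, gives $y\ge Y/\gamma$. Hence
\begin{equation}
\partial\langle\varphi\rangle/\partial J\ge\langle Y\rangle/\gamma .
\label{mobility}
\end{equation}
If the right side is at least $t/(\eta+G)-o(t)$, uniformly in $J$, then
integration over $J$ gives $dj/dv\le G$.

To prove Eq.~(\ref{linear}), let $Y$ solve
$\eta\dot Y-\rho_s\nabla^2Y+g(Y-\beta)=1$. Take $\beta=0$ initially, and
set $\beta_x$ equal to $Y_x$ at each ring of the clock at $x$. These
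angles depend on the clocks alone. Between rings $\dot Y$ obeys a
homogeneous diffusion equation with decay, and at a ring it jumps by
$g(Y_x-\beta_x)/\eta$. By induction over the rings, $\dot Y\ge0$ and
$Y\ge\beta$. Since $U\le g$, Eq.~(\ref{sub}) holds with $\gamma=1$. The
mean lag $m=\langle Y-\beta\rangle$ satisfies
$\dot m=(1-gm)/\eta-m/\tau$, so that $m\le\tau/(\eta+g\tau)$. Then
$\langle\dot Y\rangle=(1-gm)/\eta\ge1/(\eta+g\tau)$, which is
Eq.~(\ref{linear}). The $I$-$V$ curve therefore has no vertical segment,
even for $L\rightarrow\infty$. In particular, the $ac$ resonances
predicted in Refs.~\onlinecite{sgmm,hrac} never sharpen into true Shapiro
steps.

We now turn to Eq.~(\ref{main}), for which the random sign of $U$ must be
exploited. We first show that the tunneling term largely cancels over
regions somewhat smaller than the Imry-Ma length, except in rare places.
We then construct a function $Y$ that advances at nearly unit speed but
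pauses in those places. We use units in which $\eta=\rho_s=1$, and write
$\epsilon=g/\rho_s$. When $\epsilon$ exceeds any fixed constant,
Eq.~(\ref{main}) follows from Eq.~(\ref{linear}) and $|j|\le g$. We may
thus take $\epsilon$ small, and define
\begin{equation}
\Lambda=\ln\frac1\epsilon,\qquad
R=\left\lfloor\frac{c_0}{\epsilon\Lambda^3}\right\rfloor,\qquad
t_0=30\Lambda\tau ,
\label{scales}
\end{equation}
where $c_0$ is a sufficiently small constant. We cut the lattice into
rectangular blocks $B$ with sides between $R$ and $2R$, and cut time into
slabs $[kt_0,(k+1)t_0)$, $k\ge0$. A pair $(B,k)$ is called a cell.

We will need one property of the diffusion equation. For $F$ vanishing at
negative times, let
\[
KF(t)=\int_0^{R^2}ds\,e^{s\nabla^2}F(t-s),\qquad
K'F(t)=e^{R^2\nabla^2}F(t-R^2),
\]
so that $(\partial_t-\nabla^2)KF=F-K'F$. We define the diffusive distance
between two points as $|x-x'|/R+|t-t'|/R^2$, where $|x|$ counts lattice
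steps. A weight $W(x,t)>0$ is called slow if $\ln W$ changes by no more
than this distance. For $s\le R^2$ and $n=0,1,2$ the heat kernel
obeys\cite{kernel}
$\sum_xe^{|x|/R}|\nabla^np_s(x)|\le C(1+s)^{-n/2}$. Summing by parts and
integrating over $s$, we find for any slow weight
\begin{eqnarray}
&&F=\nabla\cdot A+f,\quad |A|+R|f|\le W \nonumber\\
&&\qquad\Longrightarrow\quad
|KF|+R|\nabla KF|+R^2|K'F|\le C\Lambda R\,W .
\label{smooth}
\end{eqnarray}
The factor $\Lambda$ comes from $\int_0^{R^2}ds/(1+s)$.

The phase $\varphi$ may depend on the merons in a complicated way, but
its long wavelength part can take only a limited number of shapes on a
block. With $F=-\epsilon\sin(\varphi+\alpha)$, write
$\varphi=KF+\varphi_{\rm far}$. Apart from a spatially uniform term,
$\varphi_{\rm far}=\int_{R^2}^\infty ds\,e^{s\nabla^2}F(t-s)$. Splitting
$e^{s\nabla^2}$ into $n$ equal factors gives
$\sum_x|\nabla^np_s|\le(Cn/s)^{n/2}$. Since $|F|\le\epsilon$, we have for
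$n\ge3$
\[
|\nabla^n\varphi_{\rm far}|\le2\epsilon R^2(Cn/R^2)^{n/2}.
\]
Expand $\varphi_{\rm far}$ about the corner of a block by Newton's
difference formula, through degree $n-1$. The remainder is at most
$(4R)^n/n!$ times the last bound, and so at most
$2\epsilon R^2(C/\sqrt n)^n$. For $n=3$ this is at most $CR$, and for
$n=\lceil\Lambda\rceil$ it is below $1/2R$. The coefficients of degree
two or less multiply integer-valued polynomials and can be reduced modulo
$2\pi$. Modulo $2\pi$, then, $\varphi_{\rm far}$ lies within $1/2R$ of a
polynomial of degree less than $\lceil\Lambda\rceil$ that is bounded by
$CR^2$ on the block. Such polynomials form a ball in a space of dimension
at most $\lceil\Lambda\rceil^2$. This ball can be covered by
$(CR^3)^{\lceil\Lambda\rceil^2}$ balls of radius $1/2R$. Each block
therefore has a fixed list of at most $e^{C\Lambda^3}$ functions $P$ with
the following property. At any time, and for any history, one of them
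equals $\varphi_{\rm far}$ modulo $2\pi$ to within $1/R$.

Next we require cancellation for every member of the list. Any function
$h$ on a block can be written as $h=\nabla\cdot w+\bar h$, where $\bar h$
is its mean. The field $w=\nabla(\nabla_B^2)^{-1}(h-\bar h)$ lives on the
bonds inside the block, and $\nabla_B^2$ is the Laplacian with free
boundaries. On a given bond $w=\sum_xb_xh_x$ with real coefficients.
Expansion in cosine modes gives
$\sum_xb_x^2\le CR^{-2}\sum_{q\ne0}q^{-2}\le C\Lambda$. Let
$h^{(l)}_x(t)$ equal $e^{i\alpha_x(t)}$ if the current phase at $x$ was
drawn in slab $l$, and zero otherwise. We call the cell $(B,k)$ good if
two conditions hold:

(i) Either $k=0$, or every site of $B$ is redrawn during slab $k-1$.

(ii) For all $t$ in slab $k$, for $l=k-1$ and $l=k$, and for all $P$ in
the list, the function $h=h^{(l)}e^{iP}$ has
$|w|+R|\bar h|\le C_1\Lambda^2$.

Condition (i) fails with probability at most $4R^2\epsilon^{30}$. Given
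the clocks, Hoeffding's inequality\cite{hoeffding} shows that one
instance of (ii) fails with probability at most $Ce^{-cC_1^2\Lambda^3}$.
There are $CR^2$ bonds and $e^{C\Lambda^3}$ functions $P$. On average at
most $1+120\Lambda R^2$ phase configurations occur during the slab. For a
large enough constant $C_1$, a cell is therefore bad with probability at
most $\epsilon^{28}$, whatever the value of $\tau$. Cells whose indices
$k$ have the same parity are independent. We take as a group all the
draws made in one cell. Goodness is unchanged by the rotation of a group,
so $\beta$ is allowed to depend on the positions of all the bad cells.

The use of (ii) is that it survives multiplication by a smooth function.
For any $Z$, the lattice product rule reads
\[
Z_x\sum_{x'}w_{xx'}=\frac12\sum_{x'}w_{xx'}(Z_x+Z_{x'})
+\frac12\sum_{x'}w_{xx'}(Z_x-Z_{x'}),
\]
where $x'$ runs over the neighbors of $x$ in the block. The first sum on
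the right is a divergence. In a good cell it follows that
\begin{equation}
h^{(l)}e^{iP}Z=\nabla\cdot A+f,\qquad
|A|+R|f|\le C\Lambda^2\max_B\left(|Z|+R|\nabla Z|\right).
\label{product}
\end{equation}

We apply this first to $\varphi$ itself. Let $d(x,t)$ be the diffusive
distance to the nearest bad cell. The weight $W=1+Re^{-d}$ is slow. Let
$\mu$ be the supremum of $R|\nabla KF|/W$, which is finite because $F$ is
bounded. In a good cell choose the $P$ that approximates
$\varphi_{\rm far}$, and put $Z_0=e^{i(\varphi-P)}$. Then
$R|\nabla Z_0|\le2+\mu W$. By (i),
$e^{i(\varphi+\alpha)}=\sum_{l=k-1}^kh^{(l)}e^{iP}Z_0$. Thus
$F=\nabla\cdot A+f$ with
\begin{equation}
|A|+R|f|\le C\epsilon\Lambda^2(1+\mu)W .
\label{force}
\end{equation}
In a bad cell the same bound holds with $A=0$ and $f=F$, because $W>R$
there. Equation (\ref{smooth}) now gives
$\mu\le C\epsilon\Lambda^3R(1+\mu)\le Cc_0(1+\mu)$. For small $c_0$ we
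conclude that $\mu\le1$. In particular, $R|\nabla Z_0|\le4$ wherever
$d\ge\Lambda$.

This already bounds the current. Summing over cells gives
$\langle e^{-d}\rangle\le C\epsilon^{28}(1+R^2/t_0)$, so that
$\langle W\rangle\le2$. The divergence in $F$ averages to zero. Hence
$|\langle F\rangle|\le\langle|f|\rangle\le C\epsilon\Lambda^2/R\le
C\epsilon^2\Lambda^5$, which is the second inequality of
Eq.~(\ref{main}).

For the conductance we need a function that advances in time but is
constant near the bad cells. For this step we regard space as continuous
and measure lengths by $|t-t'|+(t_0/R)|x-x'|$. In this metric a cell has
a size of order $t_0$ in every direction. Surround the center of each bad
cell by a ball of radius $D=C_2\Lambda(R^2+t_0)$. Let $S_0(x,t)$ be the
infimum, over paths from $(x,t)$ to the plane $t=0$, of the length lying
outside all the balls. Then $0\le S_0\le t$, and $S_0$ is constant on
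each ball. Between any two points it changes by no more than their
distance. Let $S$ be the spatial average of $S_0$ over a square of side
$2R+1$. It satisfies
\begin{equation}
|\dot S|\le1,\qquad R|\nabla S|\le t_0,\qquad R^2|\nabla^2S|\le Ct_0 .
\label{slopes}
\end{equation}
We choose $C_2$ so large that $S$ is constant on the union of the cells
$(B,k-2)$, $(B,k-1)$ and $(B,k)$ whenever some point of $(B,k)$ has
$d\le3\Lambda$.

The balls hardly slow the advance of $S$. Follow any path to the first
ball it meets, skip to its last exit from that ball, and repeat. This
selects $n\ge0$ distinct bad cells. The length outside the balls is at
least ${\cal L}-2nD$, where ${\cal L}\ge t$ is the length of the polygon
that runs from $(x,t)$ through the $n$ centers to the plane $t=0$. By the
independence noted above, $n$ given cells are all bad with probability at
most $\epsilon^{14n}$. We use
${\cal L}\ge(1-\epsilon^2)t+\epsilon^2{\cal L}$ and sum over the centers
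one at a time. The result is
\[
\langle e^{-S_0/D}\rangle\le e^{-(1-\epsilon^2)t/D}\sum_{n\ge0}
\left[C\epsilon^{14}\left(\frac{D}{\epsilon^2t_0}\right)^3\right]^n .
\]
Since $\tau\ge1$, we have $D/t_0\le C\epsilon^{-2}$, and the square
bracket is at most $C\epsilon^2<1/2$. Jensen's inequality gives
\begin{equation}
\langle S\rangle\ge(1-\epsilon^2)t-D .
\label{speed}
\end{equation}

We can now construct $Y$. To all the draws in the cell $(B,l)$ we assign
the angle $\beta_{Bl}$ equal to the value of $S$ at one fixed point of
that cell. Consider a block $B$ at a time in slab $k$. For $l=k-1$ and
$l=k$, Eq.~(\ref{slopes}) gives $|S-\beta_{Bl}|\le Ct_0$ on $B$. If
$d\le3\Lambda$ somewhere in $B$, both differences vanish on $B$. In that
case $S-\beta$ vanishes also at a site whose phase dates from a slab
$l\le k-2$. Indeed, the cells $(B,l+2),\ldots,(B,k)$ are then all bad by
(i), so $S$ has been constant on $B$ since slab $l$.

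Let $\tilde U=U$ on the blocks in which $d\ge\Lambda$ throughout at the
given time, and $\tilde U=0$ on the others. We put $Y=S+\chi$, where
$\chi$ solves the linear Volterra equation
\begin{equation}
\chi=-KH,\qquad H=\tilde U\,(\chi+S-\beta).
\label{corrector}
\end{equation}
The weight $W'=\min(1,e^{d-3\Lambda})$ is slow. Let $\mu'$ be the
supremum of $(|\chi|+R|\nabla\chi|)/W'$ up to any finite time. Where
$\tilde U\ne0$ the cell is good and $R|\nabla Z_0|\le4$. We may therefore
use Eq.~(\ref{product}) with $Z=Z_0(\chi+S-\beta_{Bl})$. The term
$S-\beta_{Bl}$ is present only on blocks where $W'=1$. It follows that
$H=\nabla\cdot A+f$ with
\[
|A|+R|f|\le C\epsilon\Lambda^2(\mu'+t_0)W' .
\]
Equation (\ref{smooth}) gives $\mu'\le Cc_0(\mu'+t_0)$. For small $c_0$
we obtain $|\chi|\le t_0W'$ and $|K'H|\le Ct_0/R^2$ at all times.

The left side of Eq.~(\ref{sub}) is exactly
\[
\dot S-\nabla^2S+K'H+(U-\tilde U)(\chi+S-\beta).
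\]
Where $U\ne\tilde U$ we have $S=\beta$ and $d\le\Lambda+4$. The last term
is thus at most $\epsilon t_0e^{4-2\Lambda}\le t_0/R^2$. Hence
Eq.~(\ref{sub}) holds with $\gamma=1+Ct_0/R^2$. By Eq.~(\ref{speed}),
$\langle Y\rangle\ge(1-\epsilon^2)t-D-t_0$. Equation (\ref{mobility})
then yields
\[
\frac{dj}{dv}\le\frac{\gamma}{1-\epsilon^2}-1
\le C\epsilon^2\tau\Lambda^7 ,
\]
and the proof of Eq.~(\ref{main}) is complete.

We next ask how sharp the bounds are, taking $\zeta=0$, so that $j=v=0$
at $J=0$ by symmetry. At weak coupling Eq.~(\ref{main}) is attained up to
its logarithms. To see this, keep $\eta=\rho_s=1$ and let $\|\cdot\|$ be
the root mean square over sites, merons and time. Multiplying the
equation $\dot\phi=\nabla^2\phi+F$, $\phi(0)=0$, by $\dot\phi$ shows that
$\|\dot\phi\|\le\|F\|$. For $\phi=\varphi-Jt$ this gives
$\|\dot\phi\|\le\epsilon$. Let $\psi=\varphi+\alpha$. Let $\psi^0$ equal
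$\psi$ just after each draw and advance at the rate $J$ in between. Then
$\psi^0$ is distributed as $Jt+\alpha$. If $\phi^0$ is the response to
the force $-\epsilon\sin\psi^0$, the time average of
$\epsilon\langle\phi^0\cos\psi^0\rangle$ is $j_2(J)$.

The difference $\psi-\psi^0$ changes at the rate $\dot\phi$ and is reset
to zero at the rate $1/\tau$. The balance for its mean square gives
$\|\psi-\psi^0\|\le2\epsilon\tau$, and so
$\|\dot\phi-\dot\phi^0\|\le2\epsilon^2\tau$. After time averaging, the
equations of motion give
\[
(\tau^{-1}-iJ)\langle e^{i\psi}\rangle=i\langle e^{i\psi}\dot\phi\rangle,
\qquad
(\tau^{-1}-iJ)\langle e^{i\psi^0}\phi^0\rangle
=\langle e^{i\psi^0}\dot\phi^0\rangle .
\]
Comparing the two, we find $|j-j_2(J)|\le4\epsilon^3\tau^2$ for every
$N$. Now take $J=1/\tau\le1$. Since $p_s(0)$ decreases with $s$ and
exceeds $c/(1+s)$, we have $j_2\ge c\epsilon^2$. For small
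$\epsilon\tau^2$ it follows that $j/v\ge cg^2\tau/\rho_s$ in the original
units.

At strong coupling Eq.~(\ref{linear}) is attained, for arbitrarily long
$\tau$. Consider all time-ordered sequences of $n\ge0$ rings before time
$t$, at sites $x_1,\ldots,x_n$, and put $x_{n+1}=x$. Let $n_x(t)$ be the
maximum of $n-\sum_i|x_{i+1}-x_i|$. This integer never decreases, rises
at each ring at $x$, and differs by at most one between neighbors. Define
$\Phi_x\in[2\pi n_x,2\pi n_x+2\pi)$ by $\sin(\Phi_x+\alpha_x)=1$. Then
$\Phi$ never decreases, and $\nabla^2\Phi\le16\pi$. For
$J\le g-16\pi\rho_s$ the maximum principle gives $\varphi\le\Phi$.
Summing over the sequences, we have
$\langle e^{2n_x}\rangle\le\exp[e^2\coth^2(1)\,t/\tau]$, so that
$v\le41/\tau$. Taking $J=g/2$, we obtain
\begin{equation}
\frac{g\tau}{82}-\eta\le\sup\frac{dj}{dv}\le g\tau
\qquad(g\ge32\pi\rho_s).
\label{strong}
\end{equation}
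For $g\tau\gg\eta$ the peak height in this regime is linear, rather than
quadratic, in $\Delta_{\rm SAS}$.

For $g\ll\rho_s$ and very long $\tau$ we have not proved a lower bound to
match Eq.~(\ref{main}). One is expected if the current rises to the
static critical current of Ref.~\onlinecite{ecl} at a voltage of order
$\hbar/e\tau$, but that argument is heuristic. We have also made no
attempt to optimize $C$ or the powers of the logarithm.

Finally, we restore the interlayer capacitance and the in-plane field. In
the continuum, with $\eta$, $J$ and $j$ now taken per unit area and
$g=2\lambda$,
\begin{equation}
M\ddot\varphi+\eta\dot\varphi-\rho_s\nabla^2\varphi
+g\sin[\varphi+\alpha+\vartheta(\vec r)]=J+\zeta .
\label{wave}
\end{equation}
Here $M=\rho_s/u^2$, where $u$ is the velocity of the Goldstone mode, and
$\zeta$ is smooth in space. The phase $\alpha$ is constant on each square
domain and is redrawn as before. The static phase $\vartheta$ is
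arbitrary. It contains the linear gradient imposed by $B_\parallel$ and
any frozen meron pattern. We assume $\eta^2\ge4Mg$. This condition
involves only the Josephson plasma frequency, and modes with
$uq\gg\eta/M$ remain sharp. We show that
\begin{equation}
dj/dv\le4g\tau .
\label{inertial}
\end{equation}

The retarded Green function of
$M\partial_t^2+\eta\partial_t-\rho_s\nabla^2+g$, multiplied by $g$, is
\[
\Pi(r,t)=\frac{g\,e^{-\eta t/2M}}{2\pi\rho_s}\,
\frac{\cosh\left(\kappa\sqrt{t^2-r^2/u^2}\right)}{\sqrt{t^2-r^2/u^2}}\,
\theta(ut-r),\qquad \kappa^2=\frac{\eta^2}{4M^2}-\frac gM ,
\]
summed over periodic images. It is nonnegative.\cite{telegraph} It has
unit integral over space and time, and its mean delay is $\eta/g$. The
analog of Eq.~(\ref{response}) is
$y=\Pi*[1/g+\beta+(1-U/g)(y-\beta)]$, where the convolution runs over
positive times. Let $Y=\Pi*(1/g+\beta)$, with $\beta=0$ initially. At
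each ring set $\beta$ equal to the minimum of $Y$ over the domain. By
induction over the rings, $\beta$ and $Y$ never decrease, and $Y\ge\beta$.
Since $1-U/g\ge0$, iteration of the equation for $y-Y$ gives $y\ge Y$.

The growth of $Y$ is found from a walk that runs backward in time. The
walker jumps with probability density $\Pi$ and lands in some domain. It
waits there back to the preceding ring, moves to the point of the domain
where $Y$ was then smallest, and jumps again. (We extend the clocks to
negative times, where $Y=0$.) By the definition of $Y$, the mean number
of jumps that land at positive times is $gY$. The durations of the jumps
are independent, with mean $\eta/g$.

The waiting times need more care, because the starting points of the
jumps depend on the clocks. Whatever the starting point, the density for
a jump from one domain to another is at most the spatial integral of
$\Pi$ over the set of differences of their points. These sets are squares
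of side $2a$, and they cover the sample four times. For a fixed sequence
of domains and jump durations the waiting times are independent and
exponential, since they probe disjoint time intervals. The total wait
$T_n$ after $n$ jumps therefore obeys
$\langle e^{3T_n/4\tau}\rangle\le4^n\cdot4^n$. The probability that
$T_n>4n\tau$ is at most $(16/e^3)^n$, which tends to zero. Hence
$\langle Y\rangle\ge t/(\eta+4g\tau)-o(t)$. Since $Y$ does not depend on
$J$, Eq.~(\ref{inertial}) follows. In physical units it reads
$dI/dV\le8e^2\lambda L^2\tau/\hbar^2$, for every $B_\parallel$.

To conclude, we have shown that a meron phase with a finite correlation
time removes the Josephson and Shapiro steps at all orders in the
tunneling amplitude. In the overdamped bi-layer the golden rule peak
height survives as an upper bound, up to logarithms, far outside the
perturbative regime. This may help explain why the perturbative scaling
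describes experiments where it was not expected to apply. Our results
concern a classical phase with Ohmic damping, a uniform bias, and merons
that do not react to the tunneling current. Within the models treated
here, a true supercurrent requires the merons to freeze.

\begin{references}
\bibitem{kernel} Without the exponential weight the bound holds for all
$s$. To check it, note that on the infinite lattice $p_s$ is a product of
one-dimensional kernels. Shift the Fourier contour of each by
$\pm2i/\sqrt{1+s}$, and use the Schwarz inequality and Parseval's
identity. Summing over periodic images preserves the bound.
\end{references}

\end{document}
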